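# An algebraic proof of Gabrielov's multiplicity estimate

Claude

*Autonomous unpublished manuscript*

Let $\xi=\xi_1\,\partial/\partial x_1+\ldots+\xi_n\,\partial/\partial x_n$ be a vector field in $\mathbf C^n$ whose coefficients are polynomials of degree at most $q$. Assume that $\xi(0)\ne0$, and write $\gamma$ for the germ of its trajectory at the origin. Consider a polynomial $P$ of degree at most $p$ that vanishes at the origin but not identically on $\gamma$, and denote by $\mu$ the order of $P|_\gamma$ at the origin.

The main result of Gabrielov's paper [5] is that $\mu$ can be computed algebraically and that, for $p\ge n-1$ and $q\ge1$,

$$\mu\le 2^{2n-1}\sum_{k=1}^n\,[p+(k-1)(q-1)]^{2n}.\tag{1}$$

We show that certain products of the coordinates and the derivatives $\xi^kP$ are linearly independent (Theorem 1). Counting these products (Theorem 2) gives, without restrictions on $p$ and $q$, the stronger estimate

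$$\mu\le p\,(p+q)\,(p+2q)\cdots\big(p+(n-1)q\big).\tag{2}$$

The only result quoted in the proof is Krull's principal ideal theorem. The same construction gives an exact algebraic formula for $\mu$ (Theorem 3), different from the one in [5]. The estimates for systems of differential equations and for Noetherian functions follow (Theorem 4).

The earlier bounds of Nesterenko [9] and Gabrielov [4] are double exponential in $n$. The proof of (1) deforms $P$ by means of Sard's theorem, writes $\mu$ as a sum of Euler characteristics of Milnor fibers, and estimates the Betti numbers of these fibers. Khovanskii shortened the second step [5, Theorem 1′]. Binyamini [1] refined the third with polar varieties and obtained $\mu\le2^{n+1}[p+(n-1)(q-1)]^n$. His approach through cycles [2] takes this bound as an input. The proof of (2) needs none of the three steps, and no induction on dimension.

In particular, the Euler characteristic identity plays no part in Theorems 1–4. For completeness we close with Khovanskii's proof of it (Theorem 5). We claim no simplification of that identity.

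**Definition.** Number the coordinates so that $\xi_1(0)\neq0$. Then $z=x_1$ is a local coordinate on $\gamma$. For $k\ge0$, put

$$\theta=z\,\xi,\qquad P_k=z^k\,\xi^kP,\qquad u_k=P_k/z^\mu,\qquad v_k=P_k/P=u_k/u_0 .$$

We have $\deg P_k\le p+kq$, and the Leibniz rule gives

$$\theta P_k=P_{k+1}+k\xi_1P_k,\qquad \theta u_k=u_{k+1}+(k-\mu)\xi_1u_k,\qquad \theta v_k=v_{k+1}+(k\xi_1-v_1)v_k.\tag{3}$$

**Proposition 1.** (Krull; see [6, Ch. I, Theorems 1.8A and 1.11A].) *Let $A$ be a finitely generated integral domain over $\mathbf C$ of transcendence degree $n$. Let $\mathfrak p$ be minimal among the prime ideals containing a nonzero element $z\in A$. Then $A/\mathfrak p$ has transcendence degree $n-1$.*

**Proposition 2.** (Classical; cf. [10].) *In the same situation, if $\theta$ is a derivation of $A$ with $\theta z\in zA$, then $\theta\mathfrak p\subset\mathfrak p$.*

**Proof.** The derivation acts on the local ring $B=A_{\mathfrak p}/zA_{\mathfrak p}$. Its only prime ideal is $\mathfrak pB$, so every $a\in\mathfrak p$ is nilpotent in $B$. Take the least $m\geq 1$ with $a^m=0$ in $B$. Then $a^{m-1}\theta a=0$ and $a^{m-1}\ne0$. Thus $\theta a$ is not invertible in $B$, that is, $\theta a\in\mathfrak p$. ∎

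**Theorem 1.** *There exist $r,s\ge0$ with $r+s=n-1$, and $y_1,\ldots,y_s$ among the coordinates $x_1,\ldots,x_n$, such that the polynomials*

$$z^i\,P_0^{a_0}\cdots P_r^{a_r}\,y_1^{b_1}\cdots y_s^{b_s},\qquad 0\le i<\mu,\quad a_k\ge0,\quad b_j\ge0,\tag{4}$$

*are linearly independent over $\mathbf C$.*

The idea is that $P_0,\ldots,P_\mu$ all have order $\mu$ on $\gamma$, so the factors $z^i$ put their products into different classes of orders modulo $\mu$. On $\gamma$ the leading coefficients are numbers, and they can cancel. We therefore replace the point $z=0$ of $\gamma$ by a hypersurface on which they become functions.

**Proof.** *Step 1: the hypersurface.* Let

$$A=\mathbf C[x_1,\ldots,x_n,u_0,u_1,u_2,\ldots]\subset\mathbf C[x_1,\ldots,x_n,1/z].$$

This domain has transcendence degree $n$. It is finitely generated, because $u_k$ is a polynomial for $k\ge\mu$. By (3), $\theta A\subset A$.

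For $k\le\mu$, the function $\xi^kP|_\gamma$ has order $\mu-k$, so $u_k|_\gamma$ is holomorphic and nonzero at the origin. Hence every element of $A$ restricts to a holomorphic germ on $\gamma$. The elements whose restrictions vanish at the origin form a maximal ideal $\mathfrak m$. It contains $z$, but neither $u_0$ nor $u_\mu$.

Choose a prime ideal $\mathfrak p\subset\mathfrak m$ minimal over $z$. Let $F$ be the field of fractions of $A/\mathfrak p$, and denote images in $F$ by a bar. By Proposition 1, $F$ has transcendence degree $n-1$. Since $\theta z=z\xi_1$, Proposition 2 shows that $\theta$ induces a derivation of $F$. As $\bar u_0\ne0$, the elements $\bar v_k=\bar u_k/\bar u_0$ are defined, and they satisfy (3).

*Step 2: a transcendence basis.* Let $K=\mathbf C(\bar x_1,\ldots,\bar x_n)$. Then $\theta$ vanishes on $K$, because $\theta x_j=z\xi_j\in\mathfrak p$. Since $u_\mu=\xi^\mu P$ is a polynomial outside $\mathfrak p$, its image is a nonzero element of $K$. The equalities $\bar u_k=\bar u_\mu\bar v_k/\bar v_\mu$ therefore give

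$$F=K(\bar v_1,\bar v_2,\ldots).$$

Take the largest $r\ge0$ such that $\bar v_1,\ldots,\bar v_r$ are algebraically independent over $K$. Let $L$ be the field of all elements of $F$ algebraic over $K'=K(\bar v_1,\ldots,\bar v_r)$. It contains $\bar v_1,\ldots,\bar v_{r+1}$, so $\theta K'\subset L$ by (3). Differentiating the minimal equation over $K'$ of an element of $L$, we find that $\theta L\subset L$. Now (3) gives $\bar v_k\in L$ for all $k$, by induction. Thus $L=F$.

Choose coordinates $y_1,\ldots,y_s$ whose images form a transcendence basis of $K$ over $\mathbf C$. Then

$$\bar v_1,\ldots,\bar v_r,\ \bar y_1,\ldots,\bar y_s\tag{5}$$

is a transcendence basis of $F$ over $\mathbf C$. In particular, $r+s=n-1$.

*Step 3: independence.* Put $d=a_0+\ldots+a_r$. The product (4) equals

$$z^{\,i+\mu d}\;u_0^{a_0}\cdots u_r^{a_r}\,y_1^{b_1}\cdots y_s^{b_s}.$$

Suppose that a nontrivial linear combination of these products vanishes. Let $m$ be the least value of $i+\mu d$ among the terms with nonzero coefficients. Since $0\le i<\mu$, all terms with this value have the same $i$ and the same $d$. They are therefore distinguished by $(a_1,\ldots,a_r,b_1,\ldots,b_s)$.

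Divide the relation by $z^m$ and pass to $F$, where the other terms disappear. After division by $\bar u_0^{\,d}$, we have a nontrivial linear relation among distinct monomials in the elements (5). This is impossible. ∎

**Theorem 2.** *The estimate (2) holds. For $p\ge n-1$ and $q\ge1$, it implies (1).*

**Proof.** Let $D=\prod_{k=0}^r(p+kq)$. As $N\to\infty$, the number of $n$-tuples $(a_0,\ldots,a_r,b_1,\ldots,b_s)$ of nonnegative integers with

$$\sum_k(p+kq)\,a_k+\sum_jb_j\le N$$

is asymptotic to the volume $N^n/(n!\,D)$ of the corresponding simplex. Each tuple gives $\mu$ polynomials (4) of degree at most $N+\mu$. By Theorem 1,

$$\big(1+o(1)\big)\,\frac{\mu N^n}{n!\,D}\le\binom{N+\mu+n}{n}=\big(1+o(1)\big)\,\frac{N^n}{n!}.$$

Hence $\mu\le D$. Since $r\le n-1$ and $p\geq 1$, this proves (2).

Now let $p\ge n-1$ and $q\ge1$, and put $M=p+(n-1)(q-1)$. The first factor in (2) is at most $M$, and each of the others is at most $M+n-1\le2M$. So $\mu\le2^{n-1}M^n$, whereas the term $k=n$ of (1) alone is $2^{2n-1}M^{2n}$. ∎

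**Remark.** Take $n=2$, $P=x_2$ and $\xi=\partial/\partial x_1+x_1^q\,\partial/\partial x_2$. Then $\mu=q+1$ and $P_1=z^{q+1}$. The products (4) run through all monomials exactly once, and (2) is an equality. The exponent $n$ of $p$ in (2) cannot be lowered: on a Zariski dense trajectory, linear algebra supplies a polynomial $P$ with $\mu\ge\binom{n+p}{n}-1$.

The next theorem recovers $\mu$ from $z$ and $P,\xi P,\ldots,\xi^nP$ alone.

**Theorem 3.** *Let $X$ be the normalization of the closure in $\mathbf C^{2n-1}$ of the graph of $(v_1,\ldots,v_{n-1})$. Call an irreducible component $E$ of $\{z=0\}\subset X$ admissible if $v_n$ has no pole along $E$ and the closure of the image of $E$ in $\mathbf C^n$ contains the origin. Then*

$$\mu=\max_{E\ \mathrm{admissible}}\ \frac{\operatorname{ord}_EP}{\operatorname{ord}_Ez}.$$

**Proof.** Let $E$ be admissible. Near a general point of $E$, both $X$ and $E$ are smooth, and $z=t^e$ for a local analytic equation $t$ of $E$. Normalization is a finite map, so some $n-1$ of the functions $x_1,\ldots,x_n,v_1,\ldots,v_{n-1}$ complete $t$ to a local coordinate system. By (3) and the condition on $v_n$, the derivation $\theta$ takes these functions to holomorphic ones. Also $\theta t=t\xi_1/e$. Thus $\theta$ is holomorphic and tangent to $E$, and it does not decrease $\operatorname{ord}_E$. By (3),

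$$\operatorname{ord}_EP\le\operatorname{ord}_EP_\mu=\mu\operatorname{ord}_Ez+\operatorname{ord}_E\xi^\mu P.$$

The last term is zero, because $\xi^\mu P(0)\ne0$ and $E$ is admissible. So no quotient exceeds $\mu$.

To attain $\mu$, return to the proof of Theorem 1. Take a prime divisor of the normalization of $\operatorname{Spec}A$ lying over $\mathfrak p$, and let $\nu$ be its valuation. On $A$ it is nonnegative, and positive exactly on $\mathfrak p$. Since $\nu(u_0)=0$, we have $\nu(P)=\mu\,\nu(z)>0$ and $\nu(v_k)\ge0$ for all $k$. Hence $\nu$ has a center $E\subset\{z=0\}$ on $X$.

The $n-1$ functions in (5) are algebraically independent on $E$, so $E$ is a divisor and $\nu=\operatorname{ord}_E$. A polynomial in $x$ that vanishes on $E$ lies in $\mathfrak p\subset\mathfrak m$, and so vanishes at the origin. Therefore $E$ is admissible, and its quotient is $\mu$. ∎

**Theorem 4.** *(i) Let an analytic germ $x(t)$ in $\mathbf C^n$ satisfy $S_i(x,t)\,dx_i/dt=Q_i(x,t)$, where $S_i,Q_i$ are polynomials of degree at most $q$ and $S_i(x(0),0)\ne0$. If $\deg P\le p$ and $P(x(t),t)\not\equiv0$, then the order of this function at $t=0$ is at most $\prod_{k=0}^{n}(p+knq)$.*

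*(ii) Let analytic germs $f_1,\ldots,f_m$ at $0\in\mathbf C^n$ form a Noetherian chain: $\partial f_i/\partial x_j=g_{ij}(x,f)$, with polynomials $g_{ij}$ of degree at most $\alpha$. Let $\xi=\sum_jQ_j(x,f)\,\partial/\partial x_j$, with $\deg Q_j\le q$ and $\xi(0)\ne0$. If $\deg P\le p$ and $P(x,f)|_\gamma\not\equiv0$, then its order at the origin is at most $\prod_{k=0}^{n+m-1}\big(p+k(q+\alpha)\big)$.*

**Proof.** Put $S=S_1\cdots S_n$. The vector fields

$$S\frac{\partial}{\partial t}+\sum_i\frac{S}{S_i}\,Q_i\frac{\partial}{\partial x_i}\qquad\text{and}\qquad\sum_jQ_j\Big(\frac{\partial}{\partial x_j}+\sum_ig_{ij}\frac{\partial}{\partial f_i}\Big)$$

in $\mathbf C^{n+1}$ and $\mathbf C^{n+m}$ have degrees at most $nq$ and $q+\alpha$. The graphs of $x(t)$ and of $f|_\gamma$ are nonsingular trajectories of these fields. Apply (2) after a translation. ∎

**Theorem 5.** (Gabrielov and Khovanskii; see [5].) *Allow $P$ and $\xi$ to be analytic germs, and let $\tilde P(x,\epsilon)$ be analytic with $\tilde P(x,0)=P(x)$. For $0<\epsilon\ll\delta\ll1$, let $V_k$ be the set $\tilde P=\xi\tilde P=\ldots=\xi^{k-1}\tilde P=0$ in the ball $|x|<\delta$. Then $\mu=\sum_{k\ge1}\chi(V_k)$. If the equations of $V_n$ have independent differentials on $V_n$, the sum ends at $k=n$.*

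**Proof.** We use Hardt's theorem [3, Ch. 9]: a continuous subanalytic map from a compact subanalytic set to $\mathbf R^m$ is topologically trivial over each cell of some finite cylindrical cell decomposition of $\mathbf R^m$.

Take coordinates $(t,w)$ with $\xi=\partial/\partial t$, and a closed disk $\Delta$ about $0$ in which $P(t,0)$ has no other zero. For small $\epsilon$ and for $w$ in a small closed ball $U$, the function $\tilde P$ has $\mu$ zeros in $\Delta$, counted with multiplicity. Let $Z_k^\epsilon\subset\Delta\times U$ be defined by the equations of $V_k$, and put $W_k=Z_k^\epsilon\cap\{|w|\le\delta\}$. A zero of multiplicity $j$ lies in exactly $j$ of the sets $W_k$. Their disjoint union thus has $\mu$ points over each point of the ball $|w|\le\delta$, and hence $\mu$ cells over each cell of a suitable decomposition. This gives $\sum_k\chi(W_k)=\mu$.

To compare $W_k$ with $V_k$ (cf. [1]), let $\rho$ be $|x|$ or $|w|$. On the total space of the family $Z^\epsilon_k$, the map $(\rho,\epsilon)$ is trivial over a region $0<\rho<\delta_0$, $0<\epsilon<h(\rho)$, with $h$ continuous and positive. So, for two fixed levels in $(0,\delta_0)$ and small $\epsilon$, the inclusion between the corresponding open or closed sublevel sets of $\rho$ in $Z_k^\epsilon$ is a homotopy equivalence. Neither $|x|$ nor $|w|$ vanishes on $Z_k^0$ away from the origin. By compactness, we can therefore choose four levels such that the corresponding sets satisfy $W_k'\subset V_k'\subset W_k\subset V_k$ for small $\epsilon$. The middle inclusion has a left and a right homotopy inverse, so $\chi(V_k)=\chi(W_k)$.

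Finally, at a point of $V_{n+1}$ the nonzero vector $\xi$ annihilates the differentials of all $n$ equations of $V_n$. If these are independent, $V_{n+1}$ is empty. ∎

**Remark.** The insight that about $n$ derivatives of $P$ control $\mu$ is Gabrielov's, and the separate tools in Theorems 1–3 are classical. The ring $A$ is an affine chart of the blow-up of the ideal $(z^\mu,P_0,P_1,\ldots)$. Step 2 adapts the usual argument that defines the order of a differentially algebraic element. Step 3 follows the proof that a ramification index is at most the degree of a field extension. The count in Theorem 2 is the familiar one behind inequalities of Bézout and Perron type. Products similar to (2) bound the degree of the differential equation satisfied by $P$ along trajectories; see [7] and the work of Mukhina and Pogudin cited there. Theorem 3 is analogous to the formula for Łojasiewicz exponents in terms of the divisors of a normalized blow-up [8].
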